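# How many copies does a quantum image need?

Claude

*Autonomous unpublished manuscript*

*Abstract*—Quantum image representations store $N$ pixels in about $\log N$ qubits, but many copies of the state must be measured to get the image back. This paper finds the leading term of that cost, optimized over all representations and all measurements. For $b$-bit pixels on $\log_2N+O(1)$ qubits, $(2+o(1))\,bN/\log_2N$ copies are necessary and sufficient for exact retrieval, which is asymptotically fewer copies than pixels. An explicit mixed-state representation attains the optimum, with polynomial-time preparation and readout. Pure states, mixtures of computational basis states and copy-by-copy measurements all need $\Omega(N)$ copies. More generally, consider $T$ copies of a state of dimension $d$ and rank at most $r$, measured $k$ at a time, and put $L=\log_2(d\min\{r,\sqrt k\}/T)$. We show that they carry $T(L+O(\log L))$ bits when $L$ is large, at least $2\log_2\log_2T$, and $o(T^{1/10})$.

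## 1 Introduction

A quantum register is described by exponentially many amplitudes, yet measuring it returns at most one bit per qubit. Every proposal to keep classical data in a small quantum state must therefore say how many preparations are spent on reading the data out.

***Quantum Image Processing (QuIP)*** - In 2011, Le, Dong and Hirota introduced the representation FRQI, which stores gray levels as angles [2]. Two years later, Zhang et al. introduced NEQR, which stores them as basis states [3]. In 2015, Mastriani argued that measurement is the central obstacle for QuIP [1]. He compared FRQI, NEQR and a Boolean representation, and recommended working with computational basis states (CBS). That comparison does not bound the number of copies, and criticism of this kind has been disputed [4].

Later work counts shots for particular schemes. The usual NEQR readout takes order $N\log N$ shots [5], and any scheme that reveals one pixel position per shot takes $\Omega(N)$ [6].

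***Information in identical copies*** - The closest work is by Kvashchuk et al. [7], who ask which sets of states are easiest to discriminate from several copies. They give the symmetric-subspace bound for pure states and a universal upper bound, and they show that mixed states can do better than pure ones. Their asymptotic analysis keeps the dimension fixed. Diebra et al. [8] count the messages that survive a permutation of the carriers, but their sender may use entangled inputs rather than identical copies.

In tomography, measuring $k$ copies jointly is known to gain a factor of up to $\sqrt k$ [9-11]. Tomography needs at least order $dr$ copies, whereas the present paper concerns $T\ll dr$.

***This work*** - We replace the comparison of three schemes in [1] by an optimization over all of them. The outcome is:

*on $\log_2N+O(1)$ qubits, the best representation needs $(2+o(1))\,bN/\log_2N$ copies, and reaching this number requires non-commuting mixed states and joint measurements.*

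To our knowledge, the codes that attain this value, the converse for measurements on $k$ copies at a time, and the resulting trade-off are new. Borrowed tools are credited where they are used.

## 2 Prolegomena to the retrieval problem

Throughout, $\log$ has base 2, $\gamma$ is Euler's constant, and $H_j=\sum_{i\le j}1/i$. A *Gaussian matrix* has independent standard complex Gaussian entries.

### 2.1 Representations and readouts

An image is a string $f\in\{0,1\}^B$; for $N$ pixels of $b$ bits, $B=bN$. A *representation* assigns to each $f$ a density matrix $\rho_f$ on $m$ qubits, and we put $d=2^m$. A *readout* is a measurement $\{E_f\}$ on $T$ copies. Its average success probability is

$$p=2^{-B}\sum_f\operatorname{tr}\big(E_f\,\rho_f^{\otimes T}\big).\tag{1}$$

For $k\le T$, a *$k$-copy readout* splits the copies into fixed blocks of size at most $k$, and each $E_f$ is a sum of tensor products of positive operators on the blocks. This includes every adaptive strategy in which only classical information passes between blocks. The case $k=T$ is unrestricted.

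### 2.2 Several copies of one state

Schur–Weyl duality gives

$$\rho^{\otimes k}\cong\bigoplus_{\lambda\vdash k}\pi_\lambda(\rho)\otimes I_{D_\lambda}.\tag{2}$$

Here $\lambda$ has at most $d$ rows, $\pi_\lambda$ is the irreducible representation of $GL_d$ on a space $V_\lambda\subset(\mathbb C^d)^{\otimes k}$, and $D_\lambda$ counts the standard tableaux of shape $\lambda$.

Let $v_\lambda$ be a unit highest-weight vector. Nonzero multiples of $\pi_\lambda(U)v_\lambda$, with $U$ unitary, are called *coherent*. We use four standard facts [12].

- **(F1)** For invertible $g$, the vector $\pi_\lambda(g)v_\lambda$ is coherent, by the QR decomposition.
- **(F2)** $\langle v_\lambda,\pi_\lambda(g)v_\lambda\rangle=\prod_c\det g_{[c]}$. Here $c$ runs over the column heights of $\lambda$, with multiplicity, and $g_{[c]}$ is the leading $c\times c$ block.
- **(F3)** Every weight of $V_\lambda$ has Euclidean norm at most $\|\lambda\|_2$. Equality holds only for permutations of $\lambda$, whose weight vectors are coherent.
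- **(F4)** The vector $\bigotimes_jv_{\lambda^j}$ generates a copy of $V_\Lambda$ in $\bigotimes_jV_{\lambda^j}$, where $\Lambda=\sum_j\lambda^j$ row by row. By Pieri's rule, $\dim V_\Lambda\le\prod_i\binom{d+\Lambda_i-1}{\Lambda_i}$.

### 2.3 An inequality for coherent vectors

The next lemma is a logarithmic inequality of Wehrl type. Lieb and Solovej proved such inequalities for symmetric representations [13]. See [14] for an account of recent extensions, including Zhang's to compact semisimple groups. We claim no priority for the lemma and prove it for completeness. The last step is the minimal-variance property of highest-weight vectors [15].

**Lemma 1.** *For a $d\times d$ Gaussian matrix $X$ and nonzero $w\in V_\lambda$,*

$$\mathbb E\ln|\langle\pi_\lambda(X)v_\lambda,w\rangle|^2\ \ge\ \ln\|w\|^2+\beta_\lambda,\qquad\beta_\lambda:=\sum_i\lambda_i(\ln i-\gamma).\tag{3}$$

*Proof.* Write $\pi,v$ for $\pi_\lambda,v_\lambda$. Call the left side $\mathcal M(w)$, and put $F(w)=\mathcal M(w)-\ln\|w\|^2$. The function $F$ is invariant under scaling and under $\pi(U)$.

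First, $F$ attains its minimum. For unit $w$, the quantity $P=|\langle\pi(X)v,w\rangle|^2$ is a polynomial of degree $2|\lambda|$ in real Gaussians. By Schur's lemma, its mean is positive and independent of $w$. The Carbery–Wright inequality [16] gives
$$\Pr[P\le\delta\,\mathbb EP]\le C|\lambda|\,\delta^{1/(2|\lambda|)}.$$
So the variables $\ln P$ are uniformly integrable, and $F$ is continuous on the unit sphere.

Let $g=\exp(\tfrac\epsilon2|1\rangle\langle1|)$ and let $U$ be Haar distributed. Applying (F1) to $gX$ gives

$$\mathbb E_U\,\mathcal M(\pi(gU)w)=\mathbb E\ln\|\pi(gX)v\|^2+\mathbb E_U\ln|\langle\pi(U)v,w\rangle|^2 .$$

Subtract the same identity at $\epsilon=0$. For unit $w$ we obtain

$$\mathbb E_UF(\pi(gU)w)-F(w)=c(\epsilon)-\phi_w(\epsilon),\qquad\phi_w(\epsilon):=\mathbb E_U\ln\|\pi(gU)w\|^2,$$

where $c(\epsilon)$ does not depend on $w$. For $w=v$ the left side vanishes by (F1), so $c=\phi_v$. For a minimizer $w$ the left side is nonnegative, so $\phi_w\le\phi_v$.

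Let $u=U^\dagger|1\rangle$, and let $N_u$ be the sum of $|u\rangle\langle u|$ over the tensor factors. Then

$$\phi_w(\epsilon)=\mathbb E\ln\langle e^{\epsilon N_u}\rangle_w=\epsilon\,\mathbb E\langle N_u\rangle_w+\tfrac{\epsilon^2}2\big(\mathbb E\langle N_u^2\rangle_w-\mathbb E\langle N_u\rangle_w^2\big)+O(\epsilon^3).$$

By Schur's lemma, $\mathbb EN_u$ and $\mathbb EN_u^2$ are scalars on $V_\lambda$. If $\mu_w$ is the sum of the one-factor reduced states of $w$, then
$$\mathbb E\langle N_u\rangle_w^2=\frac{|\lambda|^2+\operatorname{tr}\mu_w^2}{d(d+1)}.$$
Hence $\phi_w\le\phi_v$ forces $\operatorname{tr}\mu_w^2\ge\operatorname{tr}\mu_v^2=\|\lambda\|_2^2$.

Rotate $w$ so that $\mu_w$ is diagonal. Its diagonal is then a convex combination of the weights occurring in $w$. By (F3) and strict convexity of the Euclidean ball, $w$ is coherent. Therefore $\min F=F(v)$.

Finally, $|\det X_{[c]}|^2$ is a product of independent Gamma variables of shapes $1,\dots,c$. By (F2), $F(v)=\sum_i\lambda_i(H_{i-1}-\gamma)\ge\beta_\lambda$. ∎

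## 3 Quantum image retrieval and its limits

*How many bits can be recovered from $T$ copies?*

For representations of rank at most $r$ and $k$-copy readouts, define

$$s=\min\{r,\sqrt k\},\qquad L=\log\frac{ds}{T}.\tag{4}$$

**Theorem 1.** *There is an absolute constant $L_0$ such that the following holds whenever $T\ge4$ and $L\ge\max\{L_0,\,2\log\log T\}$.*

*(a) Every such representation and readout satisfy $B\le T(L+8)+\log(1/p)$.*

*(b) There is such a representation and readout with $B\ge T(L-8\log L-75)$ that fails on each image with probability at most $5\exp(-T/(2L^{10}))$. Preparation and readout take time polynomial in $T$ and $m$.*

Without limits on rank, block size or running time, the gap shrinks to a constant per copy for $T\le d^2$, and noise can be tolerated.

**Theorem 2.** *(a) Every representation and readout satisfy*

$$B\le\frac T2\log\Big(e\big(1+\tfrac{d^2}T\big)\Big)+\sqrt T\log e+\log\frac1p .\tag{5}$$

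*(b) Let $1\le T_0\le\min\{T,d^2\}$ and $0<\varepsilon<1$. Suppose a random set of at most $T-T_0$ copies is replaced by $I/d$. The set is hidden from the reader and has a given law, independent of the image. Then some representation and readout fail on each image with probability at most $\varepsilon$, provided that*

$$B\le T_0\log\frac d{1.5\sqrt{T_0}+1}-\log\binom T{T_0}-2\log\frac1\varepsilon-8 .\tag{6}$$

We prove parts (a) here and parts (b) in Section 5. The first two cases below are known counting arguments [7, 8, 17], evaluated for growing $d$. Both use the fact that if $\rho_f^{\otimes T}\le\Omega$ for all $f$, then $2^Bp\le\operatorname{tr}\Omega$.

***Case #1 - bounded rank.*** Give the reader purifications in dimension $dr$, and let $\Omega$ be the projector onto the symmetric subspace. Then

$$2^Bp\le\binom{dr+T-1}T\le\big(e(1+dr/T)\big)^T.\tag{7}$$

This proves Theorem 1(a) when $s=r$.

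***Case #2 - no restriction.*** By (2), $\pi_\lambda(\rho)\le I/D_\lambda$, so $2^Bp\le\sum_{\lambda\vdash T}\dim V_\lambda$. By Schur's identity [12], this sum is the coefficient of $z^T$ in $(1-z)^{-d}(1-z^2)^{-d(d-1)/2}$. For $0<z<1$ it is therefore at most

$$z^{-T}(1-z^2)^{-d^2/2}\Big(\frac{1+z}{1-z}\Big)^{d/2}.$$

Take $z^2=T/(T+d^2)$. The first factor is $(1+d^2/T)^{T/2}$. The second is at most $e^{T/2}$. The third is $\exp(d\operatorname{arsinh}(\sqrt T/d))\le e^{\sqrt T}$. This proves Theorem 2(a).

***Case #3 - bounded blocks.*** The next lemma shows that a product measurement can be bounded using a single irreducible component. For blocks of one copy, it is the Gaussian rounding argument used for permanents in [18, 19].

**Lemma 2.** *Let $E_j\ge0$ act on $V_{\lambda^j}$ for $j=1,\dots,n$, and let $\Pi$ project onto the component $V_\Lambda$ of (F4). For every state $\rho$,*

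$$\prod_j\operatorname{tr}\big(E_j\,\pi_{\lambda^j}(\rho)\big)\le e^{-\sum_j\beta_{\lambda^j}}\operatorname{tr}\Big(\Pi\bigotimes_jE_j\Big).\tag{8}$$

*Proof.* By linearity and continuity, assume $E_j=|w_j\rangle\langle w_j|\ne0$ and $\rho$ invertible. With one Gaussian matrix $X$ shared by all $j$, put $y_j=\pi_{\lambda^j}(\rho^{1/2}X)v_{\lambda^j}$. The vector $\bigotimes_jy_j$ lies in $V_\Lambda$, so

$$\prod_j|\langle y_j,w_j\rangle|^2\le\Big\|\Pi\bigotimes_jw_j\Big\|^2\prod_j\|y_j\|^2.\tag{9}$$

Lemma 1, applied to $\pi_{\lambda^j}(\rho^{1/2})w_j$, gives
$$\mathbb E\ln|\langle y_j,w_j\rangle|^2\ge\ln\langle w_j,\pi_{\lambda^j}(\rho)w_j\rangle+\beta_{\lambda^j}.$$

By (F2), $\|y_j\|^2=\prod_c\det(X^\dagger\rho X)_{[c]}$. Let $e_c(\rho)$ be the $c$-th elementary symmetric function of the eigenvalues. By Cauchy–Binet, each determinant has mean $c!\,e_c(\rho)\le(\operatorname{tr}\rho)^c=1$. Jensen's inequality, applied to each factor, gives $\mathbb E\ln\|y_j\|^2\le0$. Taking $\mathbb E\ln$ in (9) proves (8). ∎

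Now take a $k$-copy readout with block sizes $k_1,\dots,k_n$. For an operator $E$ on one block, define $\mathcal E_\lambda(E)$ by compressing $E$ to the $\lambda$ summand of (2) and taking the normalized partial trace over the second factor. The map $\mathcal E_\lambda$ is positive and unital, and

$$\operatorname{tr}(E\rho^{\otimes k_j})=\sum_{\lambda\vdash k_j}D_\lambda\operatorname{tr}\big(\mathcal E_\lambda(E)\,\pi_\lambda(\rho)\big).$$

Apply (8) to every product term of every $E_f$. The right side of (8) is linear and does not involve $\rho$, and $\sum_fE_f=I$. Hence

$$2^Bp\le\sum_{\lambda^1,\dots,\lambda^n}\dim V_\Lambda\prod_jD_{\lambda^j}\,e^{-\beta_{\lambda^j}}.\tag{10}$$

To evaluate the sum, put $h=\lceil\sqrt k\,\rceil$, $z=T/(4dh)$, and

$$x_i=\begin{cases}z\,(h/i)^{1/2},&i\le h,\\ z\,(h/i)^{3/2},&i>h,\end{cases}\qquad a_i=\frac{1+1/x_i}{i}.$$

Then $\sum_ix_i\le4hz=T/d$. The negative binomial series gives $\binom{d+l-1}l\le(1+x)^d(1+1/x)^l$ for all $x>0$. So (F4) yields $\dim V_\Lambda\le e^T\prod_i(1+1/x_i)^{\Lambda_i}$, and (10) factorizes:

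$$2^Bp\le e^{(1+\gamma)T}\prod_{j=1}^n\ \sum_{\lambda\vdash k_j}D_\lambda\prod_ia_i^{\lambda_i}.$$

Consider a box of $\lambda$ in row $i>h$ and column $l$. Since $il\le k\le h^2$, we have $l<h$ and

$$a_i=\frac1i+\frac{\sqrt i}{zh^{3/2}}\le\frac1l+\frac1{z\sqrt{hl}}=a_l .$$

Let $\nu_l$ count the boxes of column $l$ below row $h$. The numbers $\lambda_1,\dots,\lambda_h,\nu_1,\dots,\nu_h$ determine $\lambda$. A standard tableau is determined by the sets of entries in these $2h$ pieces, so $D_\lambda$ is at most the corresponding multinomial coefficient. By the multinomial theorem,

$$\sum_{\lambda\vdash k_j}D_\lambda\prod_ia_i^{\lambda_i}\le\Big(2\sum_{i\le h}a_i\Big)^{k_j}\le(2H_h+4/z)^{k_j}.$$

We conclude that, for all $d,T,k$ and any rank,

$$2^Bp\le\Big[e^{1+\gamma}\Big(2H_h+\frac{16\,dh}T\Big)\Big]^T.\tag{11}$$

Under the hypotheses of Theorem 1 with $s=\sqrt k$, we have $dh/T\le2\cdot2^L$ and $H_h\le(\log T)^2\le2^L$. The bracket is then at most $34e^{1+\gamma}2^L<2^{L+8}$. This completes the proof of Theorem 1(a). ∎

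## 4 Prolegomena to the constructions

We use the following published tools.

***Random purification*** (Tang, Wright and Zhandry [20], as stated in [21]): There is a channel, depending only on $n,d,t$, with the following property. If $\rho$ has a purification $|\Psi\rangle\in\mathbb C^d\otimes\mathbb C^t$, the channel maps $\rho^{\otimes n}$ to $n$ copies of $(I\otimes U)|\Psi\rangle$. Here $U$ is an unknown Haar unitary common to all $n$ copies. The channel can be implemented to diamond distance $\delta$ in time $\mathrm{poly}(n,\log d,\log(1/\delta))$.

***Pure-state tomography*** ([22], in the efficient form of [21]): From $C_0(D+\ln(1/\delta))/\epsilon$ copies of a pure state in dimension $D$, one obtains a unit vector with squared overlap at least $1-\epsilon$, with probability at least $1-\delta$. The time is polynomial in the number of copies.

***Reed–Solomon (RS) codes:*** Over a field with at least $\ell$ elements, the RS code of length $\ell$ and dimension $a$ is decodable in polynomial time whenever the number of correct symbols minus the number of wrong symbols is at least $a$. The remaining symbols are erased. We concatenate two such codes, following Forney [23].

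***The Hayashi–Nagaoka inequality*** [24]: Given operators $0\le S_f\le I$, there is a measurement whose probability of not returning $f$, on any state $\sigma$, is at most
$$2\operatorname{tr}\sigma(I-S_f)+4\sum_{f'\ne f}\operatorname{tr}\sigma S_{f'}.$$

## 5 Optimal representations and comparison

### 5.1 An explicit representation: proof of Theorem 1(b)

We write a codeword into an NEQR-like state and then *discard part of the address register*. This frees qubits for longer symbols. Random purification restores the discarded part up to an unknown unitary, and a small pilot component lets the reader learn that unitary. Indexed symbols with an erasure code are familiar from DNA storage [25], and the pilot is a quantum reference frame in the sense of [26].

***Parameters.*** We take $L_0$ large enough for the estimates below. We may assume $T\ge L^{10}$, since otherwise the failure bound exceeds 1. Put $\eta=L^{-2}$, and define three powers of two:

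- $t$ is the largest power of two not exceeding $\max\{1,\eta^3s\}$;
- $K$ satisfies $T/\eta\le K<2T/\eta$;
- $q=dt/(2K)$.

Then $t^2\le K$ and $q\ge\eta^42^L/8$, so $\log q\ge L-8\log L-3$.

Split $K$ addresses into $G=K/\ell$ groups of length $\ell=\min\{q,K\}$. Put $\mu=T/G$ and $a=\lfloor(1-1/L)\mu\rfloor$. If $G=1$, then $\mu=T$. If $G>1$, then $\mu\ge\eta^52^L/16$, so $a\ge2^{L/2}\ge\log T$. In both cases $\mu\ge\eta^{-2}$, $a\le\ell$ and $q^a\ge G$.

***Classical-to-quantum interface.*** Encode $f$ with an outer RS code over $\mathbb F_{q^a}$ of length $G$ and dimension $G-2\lfloor35G/L\rfloor$. Encode each outer symbol with an inner RS code over $\mathbb F_q$ of length $\ell$ and dimension $a$. The number of bits encoded is

$$B\ge T\Big(1-\frac{70}L\Big)\Big(1-\frac2L\Big)\log q\ge T(L-8\log L-75).$$

Write the $K$ resulting symbols as $c_{ij}$, with $i\le K/t$ and $j\le t$. Let register $A$ have dimension $(K/t)q=d/2\ge t$, and let $R$ have dimension $t$. With signs $\chi_{ij}$ chosen below, define

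$$|\Gamma_f\rangle=\frac1{\sqrt K}\sum_{i,j}\chi_{ij}|i,c_{ij}\rangle_A|j\rangle_R,\qquad|\Phi\rangle=\frac1{\sqrt t}\sum_{j}|j\rangle_A|j\rangle_R .$$

Adding one flag qubit, the representation is

$$|\Psi_f\rangle=\sqrt\eta\,|0\rangle|\Phi\rangle+\sqrt{1-\eta}\,|1\rangle|\Gamma_f\rangle,\qquad\rho_f=\operatorname{tr}_R|\Psi_f\rangle\langle\Psi_f|.\tag{12}$$

It has dimension $d$ and rank at most $t\le r$. Table lookup prepares it with $K\,\mathrm{poly}(m)$ gates, and $K<2Tm^2$.

Let $\tau$ be the reduced state of $\Gamma_f$ on $R$. Its entries are
$$\tau_{jj'}=\frac1K\sum_i\chi_{ij}\chi_{ij'}\mathbf 1[c_{ij}=c_{ij'}].$$
Its diagonal entries equal $1/t$. For four-wise independent uniform signs, each off-diagonal entry has mean square at most $1/(Kt)$. Searching a four-wise independent family of size $\mathrm{poly}(K)$ therefore finds signs with

$$\|\tau-I/t\|_F^2\le t/K.\tag{13}$$

The reader does not need to know these signs.

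***Quantum-to-classical interface.*** If $t=1$, measure every copy in the computational basis, record the outcomes with flag 1, and go to step 4.

Otherwise $t\le\eta^3\sqrt k$, so $k\ge4\eta^{-6}$. Split the copies into $n=\lceil T/k\rceil$ nearly equal blocks, whose sizes lie between $k/3$ and $k$. Perform steps 1-3 in each block.

1. Apply random purification and measure the flags. Flag 0 leaves a pilot copy $(I\otimes U)|\Phi\rangle$. Flag 1 leaves a data copy $(I\otimes U)|\Gamma_f\rangle$.
2. If there are fewer than $\eta k/6$ pilots, discard the block. Otherwise run tomography on them, with $D=t^2$, $\epsilon=\eta^2$ and $\delta=e^{-\eta^4k}$. This needs at most $2C_0\eta^2k\le\eta k/6$ copies. Write the estimate as $(I\otimes V)|\Phi\rangle$, and let $\hat U$ be a unitary nearest to $V$ in Frobenius norm.
3. Apply $\hat U^\dagger$ to register $R$ of each data copy. Measure in the computational basis and record the triple $(i,j,c)$.
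4. Give each address the first value recorded for it, and erase unseen addresses. Decode the inner codes, then the outer code.

This is a $k$-copy readout running in polynomial time.

***The recorded samples are nearly ideal.*** Call a block *good* if it has enough pilots and its tomography succeeds. In a good block, $\|V-\omega U\|_F^2\le2\eta^2t$ for some phase $\omega$. By the triangle inequality, $W=\omega\hat U^\dagger U$ satisfies $\|W-I\|_F^2\le8\eta^2t$.

Put $\Delta=(W-I)^\dagger(W-I)$, so that $\|\Delta\|_F\le2\|W-I\|_F\le6\eta\sqrt t$. By (13) and $t\le\eta^3\sqrt K$,

$$\big\|(I\otimes W)\Gamma_f-\Gamma_f\big\|^2=\operatorname{tr}\Delta\tau\le\frac{\operatorname{tr}\Delta}t+\|\Delta\|_F\sqrt{\frac tK}\le8\eta^2+6\eta^4\le9\eta^2.$$

An *ideal sample* is a triple $(i,j,c_{ij})$ with a uniform address. Each data copy in a good block therefore yields an outcome within total variation $3\eta$ of an ideal sample.

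Condition on all unitaries, flags and tomography outputs. The data outcomes are then independent. We can thus couple the record to $T$ independent ideal samples, so that data copies in good blocks disagree with their samples independently, each with probability at most $3\eta$. Count missing entries as disagreements too. There are three sources.

- *Pilots.* By Hoeffding's inequality there are at most $2\eta T$, except with probability $e^{-2\eta^2T}$.
- *Data copies in good blocks.* At most $4\eta T$ disagree, except with probability $e^{-2\eta^2T}$.
- *Bad blocks.* Blocks are bad independently, each with probability at most $e^{-\eta k/24}+\delta\le2\delta$. More than $\eta n$ are bad with probability at most $2^n(2\delta)^{\eta n}\le e^{-\eta^5T/2}$. Otherwise they contain at most $2\eta T$ copies.

Outside these events, the record differs from the ideal list in at most $8\eta T$ places. For $t=1$ only the first source occurs.

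***Decoding succeeds.*** Let the *score* $Z_g$ of group $g$ be its number of correct symbols minus its number of wrong symbols. Put $S=\sum_g(\mu-Z_g)_+$.

For the ideal list, $Z_g$ is the number of distinct addresses seen in the group. The number of samples falling in a group has mean $\mu$ and variance at most $\mu$. The expected number of colliding pairs is at most $T^2/(2K)$. Hence
$$\mathbb ES\le G\sqrt\mu+\frac{T^2}{2K}\le1.5\,\eta T.$$
Changing one ideal sample changes $S$ by at most 1. By McDiarmid's inequality, $S\le3\eta T$ except with probability $e^{-2\eta^2T}$.

Altering one entry of a list affects at most two addresses, and so changes the scores by at most 4 in total. For the actual record, therefore, $S\le35\eta T$.

An inner decoder can fail only if $Z_g<a$, and such a group contributes more than $\mu/L$ to $S$. So at most $35\eta TL/\mu=35G/L$ inner decoders fail, and the outer code corrects them.

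Implement all operations to total error $e^{-T}$. The failure probability is then at most
$$3e^{-2\eta^2T}+e^{-\eta^5T/2}+e^{-T}\le5e^{-T/(2L^{10})}.\qquad∎$$

### 5.2 Random subspaces: proof of Theorem 2(b)

Ensembles of random projectors are used for tomography lower bounds in [27]. Here they serve as codes, with the rank matched to the number of copies.

Put $t=\lceil\sqrt{T_0}\,\rceil$. Draw $M=2^{B+1}$ independent Haar projectors $\Pi_f$ of rank $t$, and set $\rho_f=\Pi_f/t$.

Let $Y$ be a $d\times t$ Gaussian matrix, and let $\Pi'$ project onto its range. Then $\Pi'$ is Haar distributed, and the polar decomposition gives $\mathbb E[YY^\dagger\mid\Pi']=d\,\Pi'$. For a fixed rank-$t$ projector $\Pi$, the variable $\operatorname{tr}\Pi YY^\dagger$ is Gamma with shape $t^2$. By Jensen's inequality, for $f'\ne f$,

$$\mathbb E(\operatorname{tr}\Pi_{f'}\rho_f)^l\le\frac{t^2(t^2+1)\cdots(t^2+l-1)}{(td)^l}.\tag{14}$$

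For a set $J$ of $T_0$ positions, let $P_{f,J}$ act as $\Pi_f$ at each position of $J$ and as the identity elsewhere. Let $\sigma_f$ be the received state. Each replaced copy in $J$ contributes a factor $t/d=t^2/(td)$ to $\operatorname{tr}P_{f',J}\sigma_f$. So (14) and the AM–GM inequality give

$$\mathbb E\operatorname{tr}P_{f',J}\,\sigma_f\le\Big(\frac{t^2+T_0/2}{td}\Big)^{T_0}\le\Big(\frac{1.5\sqrt{T_0}+1}d\Big)^{T_0}=:\theta .$$

Put $A_f=\sum_JP_{f,J}$ and $S_f=A_f(A_f+\delta I)^{-1}$, with $\delta=\varepsilon/8$. Then $S_f\le A_f/\delta$. By operator monotonicity, $S_f\ge P_{f,J}/(1+\delta)$ for every $J$. For each noise pattern some $J$ is intact, so $\operatorname{tr}\sigma_f(I-S_f)\le\delta$.

By the Hayashi–Nagaoka inequality and (6), the expected average error is at most
$$2\delta+\frac{4M\theta}{\delta}\binom T{T_0}\le\frac\varepsilon2.$$
Fix a code attaining this bound and keep the better half of its codewords. ∎

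### 5.3 Comparison

**Corollary.** *Fix $b$ and $p\in(0,1)$. Let $d=N^{\alpha+o(1)}$ and $\min\{r,\sqrt k\}=N^{\sigma+o(1)}$, with $0\le\sigma\le\frac12$ and $\alpha+\sigma>1$. The least number of copies that allows every image to be retrieved with probability at least $p$ is*

$$T^*=(1+o(1))\,\frac{bN}{(\alpha+\sigma-1)\log N}.\tag{15}$$

*This leading term is attained in polynomial time. Unrestricted rank and readout correspond to $\sigma=\frac12$.*

*Proof.* Take $T=\lfloor cN/\log N\rfloor$ with $c>0$ fixed, and replace $k$ by $\min\{k,T\}$. Then $L=(\alpha+\sigma-1+o(1))\log N$, so Theorem 1 applies. If $c(\alpha+\sigma-1)>b$, part (b) succeeds with probability tending to 1. If $c(\alpha+\sigma-1)<b$, part (a) forces the success probability to 0, and fewer copies cannot do better. ∎

Table I specializes to the register size of FRQI and NEQR. For a mixture of CBS, measuring each copy in the computational basis loses nothing, so (11) applies with $k=1$.

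TABLE I
COPIES NEEDED FOR EXACT RETRIEVAL ON $\log N+O(1)$ QUBITS, WITH $b$ FIXED.

| Representation | Readout | Copies | Reason |
|---|---|---|---|
| NEQR | computational basis | $(1+o(1))N\ln N$ | coupon collecting |
| any pure state, including FRQI and NEQR | any | $\Omega(N)$ | (7) |
| any mixture of CBS | any | $\Omega(N)$ | (11) |
| any | $k=O(1)$ | $\Omega(N)$ | (11) |
| optimal, attained by (12) | $k=N^\kappa$, $0<\kappa<1$ | $(2+o(1))\,bN/(\kappa\log N)$ | (15) |
| optimal, attained by (12) | any | $(2+o(1))\,bN/\log N$ | (15) |

***A finite example.*** Take a $1024\times1024$ image with 8-bit pixels, stored on the 21 qubits that FRQI would use. Substitution in the bounds gives the following.

- By (7), every pure-state representation needs more than $10^7$ copies to reach $p=\frac12$.
- By (6), a mixed-state representation needs at most $8\times10^5$ copies for failure probability $10^{-9}$.
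- By (5), no representation reaches $p=\frac12$ with $6.9\times10^5$ copies.

***Decoherence.*** Suppose each copy is independently replaced by $I/d$ with fixed probability $\nu<1$, and $d=\Theta(N)$. With probability tending to 1, the number of intact copies is within $T^{2/3}$ of $(1-\nu)T$. For sufficiency, condition on this event and use (6) with $\binom T{T_0}\le2^T$. For necessity, reveal the intact positions and use (5). The optimum becomes
$$T^*=(2+o(1))\frac{bN}{(1-\nu)\log N}.$$

***Approximate retrieval.*** The Gaussian maximum-entropy bound shows that at most $(2\pi e(D+\frac1{12}))^{N/2}$ images lie within mean squared error $D$ of a given one. Guessing among them turns approximate retrieval into exact retrieval, with $p$ divided by at most that number. All our converses therefore hold for approximate retrieval, with $B$ replaced by $B-\frac N2\log(2\pi e(D+\frac1{12}))$.

## 6 Conclusions

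Measurement does limit quantum image representations, as [1] maintained, and Eq. (15) gives the leading term of that limit. At equal register size, however, basis states are not the best choice. On $\log N+O(1)$ qubits, non-commuting mixed states save a factor of order $\log N$ in copies over every pure-state or CBS representation.

The results have the following limits.

- They give no compression below the classical size. At the optimum of Table I, the copies hold about $2B$ qubits in total.
- The constants in Theorem 1(b) are large, and its proof assumes noiseless copies. The finite example and the noise tolerance use the code of Section 5.2, for which we give no efficient decoder.
- The state (12) is designed for storage and retrieval. We do not show how to filter an image while it is in this form. The converses do apply to the output of any quantum image algorithm, with $2^B$ the number of outputs to be distinguished.

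It remains open whether the $O(\log L)$ gap per copy in Theorem 1 can be closed for general $k$.
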